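\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{definitions}[lemma]{Definitions}
\newtheorem{examples}[lemma]{Examples}
\newtheorem{notation}[lemma]{Notation}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Weighted cycles. The Kurosh and Burnside problems]{Weighted cycles. The Kurosh and Burnside problems for Leavitt path algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Kurosh problem and the general Burnside problem for Leavitt path algebras of arbitrary graphs over arbitrary fields. Every subalgebra spanned by algebraic elements is locally finite, and so is every periodic multiplicative subgroup or subsemigroup. The proof attaches to a finite set of elements a system of matrix weights on the edges of a graph, and detects the closed paths of non-nilpotent weight by means of determinants which are defined in every characteristic. We also prove that the Jacobson radical of any subalgebra is locally nilpotent and that division subalgebras are locally finite. Over a finite field, cyclic subgroups of finitely generated groups of units are undistorted.
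\end{abstract}
\maketitle

\section{Introduction and preliminary results}

Two finiteness questions can be put to any class of algebras. The \emph{Kurosh problem} asks whether their finitely generated algebraic subalgebras are finite dimensional. The \emph{general Burnside problem} asks whether their finitely generated periodic groups of units are finite. Golod showed that both answers are negative in general \cite{Go}, and a counterexample to the first has recently been announced even among division algebras \cite{OA}. The classical positive results concern algebras with a polynomial identity \cite{Ka} and matrices over fields \cite{MZ}.

For a Leavitt path algebra $L_K(E)$, the point at which the classical theory stops can be read from the work of Corrales Garc\'{\i}a, Mart\'{\i}n Barquero, Mart\'{\i}n Gonz\'alez, Siles Molina and Solanilla Hern\'andez on the center \cite{CMMSS}. In a finite graph each vertex connects to a line point, to a cycle without exits or to an extreme cycle. The first two produce ideals built from matrices over $K$ and over $K[x,x^{-1}]$, where the classical results apply. Extreme cycles produce purely infinite simple ideals, where they do not.

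The smallest graph with extreme cycles has one vertex and two loops. Its algebra $L_K(1,2)$ contains the Leavitt path algebra of every countable graph \cite{BS1}. Which other algebras it contains is the question behind the search for an algebraic form of Kirchberg's embedding theorem \cite{BS2}. Its group of units has lately been studied from the homological point of view \cite{Kh} and in connection with soficity \cite[Section 5.1]{Er}. We have found no treatment of the Kurosh or the Burnside problem for this algebra, not even for nil subalgebras. The closest result is R\"over's theorem that periodic subgroups of the Higman--Thompson groups are locally finite \cite{Ro}. These groups consist of very special units of matrix rings over Leavitt algebras \cite{Pa}: they permute infinite paths, so that no cancellation occurs when they are multiplied.

We settle both problems. For every graph $E$, every field $K$ and every subalgebra $A$ of $L_K(E)$ we prove that
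\[
A \text{ is spanned by algebraic elements}\iff A \text{ is locally finite}.
\]
It follows that periodic subgroups and subsemigroups of $L_K(E)$ are locally finite, which includes R\"over's theorem. These statements, and those on radicals and division subalgebras, are collected in Theorem \ref{main}. We also extend to all units over a finite field the absence of distorted cyclic subgroups, proved in \cite{BB} for Thompson's groups $V_n$ (Corollary \ref{distortion}).

The plan has a parallel in \cite{CMMSS}, although none of its theorems is needed in the proofs. There, central elements are written as sums over the paths which enter a hereditary set for the first time, and their components of nonzero degree are shown to be carried by cycles. A subalgebra comes with no graph, so in Section \ref{weights} we supply one. Summing over first entries gives matrix weights on the two loops. Either all long paths have weight zero, as if they had run into a sink, or some closed path has a non-nilpotent weight. In Section \ref{algebraic} we detect the second case by functions on the components of nonzero degree which are invariant under cyclic permutation of factors, and we show that algebraic elements are invisible to them.

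Several tools come from elsewhere. Linearization is Higman's trick \cite{Hi}. Proposition \ref{factor} is a formal Wiener--Hopf factorization, familiar from random walks on trees and from multi-Toeplitz operators \cite{Po}. The traces of Lemma \ref{trace} are known \cite{AC,MV}. Our determinants are modelled on Amitsur's formula \cite{Am} and on the zeta functions of Kontsevich, Kassel and Reutenauer \cite{KR}. Lemma \ref{invisible} adapts the usual argument for the vanishing of Nil groups of hereditary rings.

\medskip

We now fix the terminology. For a graph $E=(E^0,E^1,r,s)$ and a field $K$, the \emph{Leavitt path algebra} $L_K(E)$ is generated by orthogonal idempotents $v\in E^0$ and elements $e,e^*$, for $e\in E^1$. The relations are $s(e)e=e=er(e)$, $r(e)e^*=e^*=e^*s(e)$ and
\begin{enumerate}
\item[(CK1)] $e^*f=\delta_{e,f}\,r(e)$ for $e,f\in E^1$;
\item[(CK2)] $v=\sum_{s(e)=v}ee^*$ whenever $s^{-1}(v)$ is finite and nonempty.
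\end{enumerate}
Our general reference is \cite{AAS}.

Subalgebras are $K$-subalgebras and need not have an identity. An element is \emph{algebraic} if its powers span a finite dimensional space. An algebra is \emph{locally finite} if its finitely generated subalgebras are finite dimensional. A \emph{subgroup} or \emph{subsemigroup} of an algebra is one of its multiplicative semigroup; the identity of a subgroup may be any idempotent. A semigroup is \emph{periodic} if each element has finitely many distinct powers.

Throughout, $L=L_K(1,2)$ is the algebra of the graph with one vertex and two loops $e_1,e_2$, so that
\[
e_i^*e_j=\delta_{ij},\qquad e_1e_1^*+e_2e_2^*=1.
\]
For a commutative ring $S$ we write $L_S=S\otimes_{\mathbb Z}L_{\mathbb Z}$ for the $S$-algebra with this presentation. A \emph{path} $\alpha$ is a word in $e_1,e_2$, and $|\alpha|$ is its length. Every path of positive length is \emph{closed}; it is \emph{primitive} if it is not a proper power. A \emph{rotation} of a closed path is a cyclic permutation of its letters.

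The \emph{monomials} $\alpha\beta^*$ span $L_S$, which is $\mathbb Z$-graded by $\deg\alpha\beta^*=|\alpha|-|\beta|$. We put
\[
L_{<m}=\operatorname{span}_K\{\alpha\beta^*\ \vert\ |\alpha|<m,\ |\beta|<m\},
\]
a space of dimension less than $4^m$.

The following results will be used without proof.

\begin{theorem}\label{known}
Let $K$ be a field.
\begin{enumerate}[\rm (i)]
\item \cite[Theorem 4.1]{BS1} If $F$ is a countable graph, then the $K$-algebra $L_K(F)$ embeds in $L$.
\item \cite[Theorem 3.5]{AMP} The ring $L$ is hereditary, and every nonzero finitely generated projective right $L$-module is isomorphic to $L$.
\item {\rm (Amitsur; see \cite[Section 3.2]{Rw}.)} Suppose $K$ is infinite. Let $y_1,\dots,y_d$ be $n\times n$ matrices whose entries are independent commuting indeterminates. The unital $K$-algebra they generate embeds in a division ring.
\item \cite{MZ} A finitely generated periodic subsemigroup of $M_n(K)$ is finite.
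\end{enumerate}
\end{theorem}

\begin{lemma}\label{embed}
Let $E$ be an arbitrary graph. Every subalgebra $A$ of $L_K(E)$ of countable dimension embeds in $L$. If $A$ has a nonzero identity, the embedding can be chosen unital.
\end{lemma}
\begin{proof}
Countably many vertices and edges suffice to write the elements of $A$. Enlarge them to a countable subgraph $F$ in which each vertex $v$ emits all of $s_E^{-1}(v)$ if this set is finite, and infinitely many edges otherwise. The natural map $L_K(F)\to L_K(E)$ is injective by the Graded Uniqueness Theorem \cite[Theorem 2.2.15]{AAS}, and its image contains $A$. Now apply Theorem \ref{known}(i). If the identity of $A$ is sent to $f\neq0$, then $fL\cong L$ by Theorem \ref{known}(ii). Hence $fLf\cong\operatorname{End}_L(fL)\cong L$.
\end{proof}

The next lemma is the linear form of the fact that a graph with $m$ vertices and no cycles has no paths of length $m$. It is due to Levitzki \cite{Le}. We recall a standard proof, since we need the bound $m$ over a noncommutative division ring.

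\begin{lemma}\label{levitzki}
Let $D$ be a division ring and $\Sigma$ a subsemigroup of $M_m(D)$ consisting of nilpotent matrices. Then every product of $m$ elements of $\Sigma$ is zero.
\end{lemma}
\begin{proof}
Let $V$ be the right vector space $D^m$. Call a subset $X$ of $\Sigma$ nilpotent if $X^k=\{0\}$ for some $k$. In that case the subspaces spanned by the sets $X^jV$ decrease strictly until they vanish, so $X^m=\{0\}$.

We use induction on $m$, and may assume $\Sigma\neq\{0\}$. By Zorn's Lemma there is a maximal nilpotent subset $X$ containing a nonzero element, and $0\in X$. The span $V'$ of $XV$ is a nonzero proper subspace. The semigroup $\{x\in\Sigma\ \vert\ xV'\subseteq V'\}$ contains $X$, and it is nilpotent by induction applied to $V'$ and $V/V'$. It therefore equals $X$.

Suppose $x\in\Sigma\setminus X$. Then $xx_1V\not\subseteq V'$ for some $x_1\in X$, so $xx_1\notin X$. Repeating this we find $x_1,\dots,x_m\in X$ with $0=xx_1\cdots x_m\notin X$, a contradiction. Thus $\Sigma=X$.
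\end{proof}

The letter $z$ will denote a central indeterminate, and $\ord$ the order in $z$ of a power series or of a matrix of power series. For any ring $J$, unital or not, $1+zJ[[z]]$ is a group.

\begin{lemma}\label{product}
Let $J$ be a ring in which every element is a finite sum of elements of a subset $M$. Given $u\in1+zJ[[z]]$ and $k\geq1$, there is a finite product of factors $1-z^j\mu$, with $j\geq1$ and $\mu\in M$, which is congruent to $u$ modulo $z^k$.
\end{lemma}
\begin{proof}
For $k=1$ take the empty product. If $v$ works for $k$, write
\[
v^{-1}u\equiv1-z^k(\mu_1+\dots+\mu_l)\pmod{z^{k+1}},\qquad \mu_i\in M.
\]
Then $v(1-z^k\mu_1)\cdots(1-z^k\mu_l)$ works for $k+1$.
\end{proof}

\section{Weighted cycles}\label{weights}

In this section we associate matrix weights with an element of $R\otimes L$, where $R$ is a unital $K$-algebra and the tensor product is over $K$. The choice $R=K$ serves to study one element of $L$. A free algebra $R$ will later allow us to study several elements at once.

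\begin{definitions}\label{linearization}
Let $H_1,\dots,H_N$ be rectangular matrices such that $H_1\cdots H_N$ is defined and square. The \emph{cyclic matrix with blocks} $H_1,\dots,H_N$ is the $N\times N$ block matrix which has $H_j$ in position $(j,j+1)$ for $j<N$, has $H_N$ in position $(N,1)$, and is zero elsewhere.

A \emph{linearization} of $h\in R\otimes L$ is a cyclic matrix $H\in M_m(R\otimes L)$ such that $H_1\cdots H_N$ is the $1\times1$ matrix $h$ and
\[
H=B+\sum_{i=1}^2P_ie_i+\sum_{i=1}^2Q_ie_i^*,\qquad B,P_i,Q_i\in M_m(R).
\]
In this case
\begin{equation}\label{corner}
\big((1-zH)^{-1}\big)_{11}=\sum_{k\geq0}z^{Nk}h^k.
\end{equation}
\end{definitions}

\begin{remark}\label{size}
Linearizations exist. Write $h=\sum_{\nu=1}^p\rho_\nu g_{\nu1}\cdots g_{\nu N}$ with $N\geq2$, $\rho_\nu\in R$ and $g_{\nu j}\in\{1,e_1,e_2,e_1^*,e_2^*\}$. Take for $H_1$ the row $(\rho_\nu g_{\nu1})_\nu$ and for $H_N$ the column $(g_{\nu N})_\nu$. For $1<j<N$ let $H_j$ be the diagonal matrix with entries $g_{\nu j}$. Then $m=1+(N-1)p\leq Np$.
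\end{remark}

\begin{proposition}\label{factor}
Let $H$ be a linearization. There exist $T\in1+zM_m(R)[[z]]$ and $U_i,W_i\in zM_m(R)[[z]]$ such that
\begin{equation}\label{WH}
1-zH=(1-W)\,T\,(1-U),
\end{equation}
where $U=U_1e_1+U_2e_2$ and $W=W_1e_1^*+W_2e_2^*$.
\end{proposition}
\begin{proof}
The equation
\[
T=1-zB-z^2\sum_iQ_iT^{-1}P_i
\]
determines the coefficients of $T$ recursively. Put $U_i=zT^{-1}P_i$ and $W_i=zQ_iT^{-1}$. By (CK1), the right hand side of \eqref{WH} equals
\[
T+\sum_iW_iTU_i-\sum_iTU_ie_i-\sum_iW_iTe_i^*,
\]
and this is $1-zB-z\sum_iP_ie_i-z\sum_iQ_ie_i^*$.
\end{proof}

\begin{definition}
For a path $\alpha=e_{i_1}\cdots e_{i_k}$, the matrices
\[
U_\alpha=U_{i_1}\cdots U_{i_k}\qquad\text{and}\qquad W_\alpha=W_{i_k}\cdots W_{i_1}
\]
are the \emph{real weight} and the \emph{ghost weight} of $\alpha$. Thus
\[
U^k=\sum_{|\alpha|=k}U_\alpha\alpha,\qquad W^k=\sum_{|\alpha|=k}W_\alpha\alpha^*.
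\]
For $|\alpha|=k$ the weights are recovered as $U_\alpha=\alpha^*U^k$ and $W_\alpha=W^k\alpha$.
\end{definition}

\begin{remark}
Read a product of edges and ghost edges from right to left, counting an edge as a step up and a ghost edge as a step down. Then $T^{-1}$ collects the terms of $(1-zH)^{-1}$ which return to the initial level without going below it. The matrix $W_i$ collects those which enter the lower levels for the first time at their last step, through $e_i^*$. These sums play the part of the sums over $F_E(H)$ in \cite{CMMSS}.
\end{remark}

\begin{examples}
Let $R=K$. For $h=H=e_1+e_1^*$ we get $T=1-z^2T^{-1}$. Both weights of the loop $e_1$ equal $z+z^3+2z^5+\cdots$, which is not nilpotent.

For the nilpotent element $h=e_1e_2^*$ take $H_1=e_1$ and $H_2=e_2^*$. Then $T=1$, $U_1=zE_{12}$, $W_2=zE_{21}$ and $U_2=W_1=0$, where the $E_{ij}$ are matrix units. All paths of length two have zero weights.
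\end{examples}

\begin{proposition}\label{sink}
Let $H\in M_m(R\otimes L)$ be a linearization of $h$. If both weights of every path of length $m$ are zero, then $h^k\in R\otimes L_{<m}$ for all $k$.
\end{proposition}
\begin{proof}
We have $U^m=W^m=0$, so \eqref{WH} gives
\[
(1-zH)^{-1}=(1-U)^{-1}T^{-1}(1-W)^{-1}
=\sum_{|\alpha|,|\beta|<m}U_\alpha T^{-1}W_\beta\,\alpha\beta^*.
\]
Compare the $(1,1)$ entry with \eqref{corner}.
\end{proof}

We next see what a closed path of non-nilpotent weight implies for a single element. For $a\in L$ let $\delta(a)$ be the largest $|k|$ such that $a$ has a nonzero component of degree $k$, with $\delta(0)=0$. Since $\delta(ab)\leq\delta(a)+\delta(b)$, the sequence $\delta(a^n)/n$ converges. We write $\overline K$ for an algebraic closure of $K$.

\begin{theorem}\label{single}
Suppose that $a\in L$ is not algebraic. Then:
\begin{enumerate}[\rm (i)]
\item $a-\lambda$ is invertible in $L_{\overline K}$ for only finitely many $\lambda\in\overline K$;
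\item $\lim_n\delta(a^n)/n>0$.
\end{enumerate}
\end{theorem}
\begin{proof}
We may assume $K=\overline K$. Take a linearization $H$ of $a$, with $R=K$. By Lemma \ref{levitzki} over $K((z))$ and Proposition \ref{sink}, some closed path $c$ has a weight $X\in\{U_c,W_c\}$ which is not nilpotent.

(i). Let $\mathcal O\subseteq K((z))$ be the $K$-algebra generated by $z$, the entries of $T$, $U_i$, $W_i$, and the inverse of a nonzero entry of $X^m$. It is a finitely generated domain containing $K[z]$. By Chevalley's theorem, for all but finitely many $\zeta\in K$ there is a $K$-algebra homomorphism $\mathcal O\to K$ with $z\mapsto\zeta$. Denote it by a bar. Then
\[
1-\zeta H=(1-\bar W)\,\bar T\,(1-\bar U)\quad\text{in }M_m(L).
\]
Moreover $\bar X^m\neq0$, so $\bar X\in M_m(K)$ is not nilpotent.

Suppose that $1-\zeta H$ is invertible. Then $1-\bar U$ has a left inverse $x$. Its homogeneous components satisfy $x_k=x_{k-1}\bar U+\delta_{k0}$, and only finitely many are nonzero. Hence $x_k=0$ for $k<0$ and $x_k=\bar U^k$ for $k\geq0$, so $\bar U$ is nilpotent. In the same way $\bar W$ is nilpotent, because $1-\bar W$ has a right inverse. Then $\bar X$ is nilpotent, a contradiction.

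Deleting the first row and column of $1-\zeta H$ leaves a unitriangular matrix, whose Schur complement is $1-\zeta^Na$. So $1-\zeta^Na$ is invertible for only finitely many $\zeta$. Every nonzero $\lambda\in K$ has the form $\zeta^{-N}$, and (i) follows.

(ii). Suppose that $\delta(a^n)=o(n)$. For $n\geq2N$, each nonzero block of $H^n$ has the form $xa^ky$, with $k\leq n$ and $x,y$ in a fixed finite set of matrices. So the maximum of $\delta$ on the entries of $H^n$ is $o(n)$. Let $G_k$ be the component of degree $k$ of $G=(1-zH)^{-1}$, taken coefficient by coefficient. Then $\ord(G_k)/|k|\to\infty$ as $|k|\to\infty$.

From $(1-U)^{-1}=G(1-W)T$ and $(1-W)^{-1}=T(1-U)G$ we obtain
\[
U^k=(G_k-G_{k+1}W)T,\qquad W^k=T(G_{-k}-UG_{-k-1}).
\]
Consequently $\ord(X^j)/j\to\infty$. On the other hand, $X$ has a nonzero eigenvalue $\theta$ in a finite extension of $K((z))$. Extending the valuation to this field and applying $X^j$ to an eigenvector gives $\ord(X^j)\leq j\ord(\theta)$, a contradiction.
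\end{proof}

An element $g$ of a finitely generated group is \emph{undistorted} if the word length of $g^n$ is at least $\varepsilon n$, for some $\varepsilon>0$ and all $n\geq1$.

\begin{corollary}\label{distortion}
Let $E$ be any graph and $\Gamma$ a finitely generated subgroup of $L_K(E)$. Every element of $\Gamma$ which is not algebraic is undistorted. If $K$ is finite, every element of infinite order is undistorted; in particular, $L_K(E)$ then contains no copy of the integral Heisenberg group or of $SL_3(\mathbb Z)$.
\end{corollary}
\begin{proof}
Embed the span of $\Gamma$ in $L$ by Lemma \ref{embed}. On the nontrivial elements of $\Gamma$, the function $\delta$ is bounded by a constant multiple of the word length. So Theorem \ref{single}(ii) applies. Over a finite field, an algebraic element of $\Gamma$ has finite order. Finally, the center of the Heisenberg group is distorted, and $SL_3(\mathbb Z)$ contains that group.
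\end{proof}

\section{The algebraic subalgebras of a Leavitt path algebra}\label{algebraic}

Our aim now is to show that the hypothesis of Proposition \ref{sink} holds for a generic combination of elements of an algebraic subalgebra. The weights themselves depend on these elements in a complicated way. Their characteristic polynomials, however, turn out to be values of group homomorphisms, one pair for each primitive closed path.

A \emph{trace} is an additive map $\tau$ such that $\tau(ab)=\tau(ba)$. Let $t$ be a new indeterminate.

\begin{lemma}\label{trace}
Let $c$ be a primitive closed path. There is a trace $\tau_c\colon L_{\mathbb Z}\to\mathbb Z[t]$ such that
\[
\tau_c(\alpha\beta^*)=
\begin{cases}
t^j&\text{if $\alpha=\beta\gamma$ and $\gamma$ is a rotation of $c^j$, $j\geq1$,}\\
0&\text{otherwise.}
\end{cases}
\]
Moreover, $\tau_c(g^k)=\tau_c(g)^k$ for every monomial $g$ and every $k\geq1$.
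\end{lemma}
\begin{proof}
Let $C$ be the ring defined by the relations $e_i^*e_j=\delta_{ij}$ alone. The monomials form a $\mathbb Z$-basis of $C$, so the formula defines $\tau_c$ on $C$. The ring $L_{\mathbb Z}$ is the quotient of $C$ by the span of the elements
\begin{equation}\label{rel}
\alpha\beta^*-\sum_i(\alpha e_i)(\beta e_i)^*.
\end{equation}

Let $g=\alpha\beta^*$ act on right infinite words as the partial bijection $\beta\xi\mapsto\alpha\xi$. Products correspond to compositions, with $0$ acting as the empty map. If $\deg g>0$, then $g$ has a fixed point exactly when $\alpha=\beta\gamma$ for some $\gamma$. The fixed point is then unique, namely $\beta\gamma\gamma\gamma\cdots$. It ends in $ccc\cdots$ exactly when $\gamma$ is a rotation of a power of $c$. Thus $\tau_c(g)=t^{(\deg g)/|c|}$ if $\deg g>0$ and $g$ fixes a word ending in $ccc\cdots$, and $\tau_c(g)=0$ otherwise.

The map $\alpha\beta^*$ is the disjoint union of the two maps $(\alpha e_i)(\beta e_i)^*$, so $\tau_c$ vanishes on \eqref{rel}. For monomials $g$ and $g'$, the map $g$ carries the fixed points of $g'g$ bijectively onto those of $gg'$, and it changes only an initial segment of each word. Hence $\tau_c(gg')=\tau_c(g'g)$.

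The last assertion is clear if $\deg g\leq0$. If $\deg g>0$ and $\alpha$ does not start with $\beta$, then $\tau_c(g)=0$ and $g^2=0$. In the remaining case $g^k=\beta\gamma^k\beta^*$ has the same fixed point as $g$.
\end{proof}

\begin{notation}
Put $\tau_c^+=\tau_c$ and $\tau_c^-(a)=\tau_c(a^*)$. Both are traces, and both have the last property in Lemma \ref{trace}. Let $S$ be a commutative ring. We extend $\tau_c^\pm$ linearly to $L_S$, then to square matrices by summing over the diagonal, and then to power series coefficient by coefficient. The result satisfies $\tau_c^\pm(xy)=\tau_c^\pm(yx)$, also for rectangular matrices. We write
\[
\mathcal G_n(S)=1+zM_n(L_S)[[z]].
\]
\end{notation}

\begin{proposition}\label{det}
Let $c$ be a primitive closed path and $S$ a commutative ring. There are group homomorphisms
\[
\Delta_c^+,\ \Delta_c^-\colon\ \mathcal G_n(S)\to1+zS[t][[z]]\qquad(n\geq1)
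\]
with the following properties, where $\Delta$ stands for either of them.
\begin{enumerate}[\rm (i)]
\item If $u\equiv v\pmod{z^k}$, then $\Delta(u)\equiv\Delta(v)\pmod{z^k}$.
\item $\Delta(1-xy)=\Delta(1-yx)$ for $x\in zM_n(L_S)[[z]]$ and $y\in M_n(L_S)[[z]]$.
\item If $H$ is a cyclic matrix over $L_S$ with blocks $H_1,\dots,H_N$, then
\[
\Delta(1-zH)=\Delta(1-z^NH_1\cdots H_N).
\]
\item Let $u=(1-\sum_iW_ie_i^*)\,T\,(1-\sum_iU_ie_i)$, where $T-1$, $U_i$ and $W_i$ belong to $zM_n(S)[[z]]$. Then
\[
\Delta_c^+(u)=\det(1-tU_c),\qquad\Delta_c^-(u)=\det(1-tW_c).
\]
In particular $\Delta(T)=1$.
\item If $S$ is a $\mathbb Q$-algebra, then $\Delta_c^\pm(u)=\exp\tau_c^\pm(\log u)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $\tau$ for $\tau_c^\pm$. Suppose first that $S$ has no additive torsion. Working over $\mathbb Q\otimes S$, define
\[
\Delta(1-x)=\exp\tau(\log(1-x))=\exp\Big(-\sum_{k\geq1}\frac{\tau(x^k)}k\Big).
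\]
By the trace property, the derivative of $\tau(\log u)$ with respect to $z$ is $\tau(u^{-1}u')$. Also
\[
\tau\big((uv)^{-1}(uv)'\big)=\tau(u^{-1}u')+\tau(v^{-1}v').
\]
So $\Delta$ is a homomorphism. Properties (i) and (ii) follow from the definition.

For (iii), the diagonal blocks of $H^k$ vanish unless $N$ divides $k$, and $\tau(H^{Nk})=N\tau((H_1\cdots H_N)^k)$. Substituting in the definition gives the claim.

For (iv), note that $\tau_c^+$ vanishes in degrees $\leq0$. So $\Delta_c^+$ takes the value $1$ on the first two factors of $u$. Since $c$ is primitive, $c^j$ has exactly $|c|$ distinct rotations $\alpha$, and each satisfies $\tr U_\alpha=\tr U_c^j$. Therefore
\[
\sum_{k\geq1}\frac1k\,\tau_c^+\Big(\big(\textstyle\sum_iU_ie_i\big)^k\Big)
=\displaystyle\sum_{j\geq1}\frac{|c|\tr(U_c^j)\,t^j}{j|c|}=-\log\det(1-tU_c).
\]
The computation for $\Delta_c^-$ is the same, with $W_\alpha\alpha^*$ in place of $U_\alpha\alpha$.

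Next we check that no denominators occur. Let $\lambda\in S$ and let $g$ be a monomial. By the last assertion of Lemma \ref{trace},
\begin{equation}\label{elementary}
\Delta(1-z^j\lambda gE_{il})=
\begin{cases}
1-z^j\lambda\tau(g)&\text{if }i=l,\\
1&\text{if }i\neq l.
\end{cases}
\end{equation}
Every element of $M_n(L_S)$ is a sum of matrices $\lambda gE_{il}$. By Lemma \ref{product} and (i), all the coefficients of $\Delta(u)$ lie in $S[t]$.

Now let $S$ be arbitrary, and write $S=\widetilde S/I$ with $\widetilde S$ a polynomial ring over $\mathbb Z$. Lift $u\in\mathcal G_n(S)$ to $\tilde u\in\mathcal G_n(\widetilde S)$, and define $\Delta(u)$ as the reduction of $\Delta(\tilde u)$ modulo $I$. Two lifts differ by a factor in $1+zM_n(IL_{\widetilde S})[[z]]$. On such a factor $\Delta$ is congruent to $1$ modulo $I$, by Lemma \ref{product} and \eqref{elementary} with $\lambda\in I$. So $\Delta$ is a well defined homomorphism.

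The matrices occurring in (i)--(iv) can be lifted to matrices of the same kind over $\widetilde S$, so these properties pass to $S$. If $S$ is a $\mathbb Q$-algebra, the map $\widetilde S\to S$ extends to $\mathbb Q\otimes\widetilde S$, and this gives (v).
\end{proof}

\begin{lemma}\label{invisible}
Let $K$ be algebraically closed, $S$ a commutative $K$-algebra and $y\in zM_n(S)[[z]]$. If $b\in L$ is algebraic, then $\Delta_c^\pm(1-yb)=1$ for every primitive closed path $c$.
\end{lemma}
\begin{proof}
We use induction on the degree of the minimal polynomial of $b$. For a scalar $b$ the result is contained in Proposition \ref{det}(iv).

Otherwise write the minimal polynomial as $(x-\lambda)f(x)$. By Theorem \ref{known}(ii), the nonzero right ideal $(b-\lambda)L$ equals $pL$ for some $p$ with zero right annihilator. Write $b-\lambda=pq$ and put $b'=\lambda+qp$. Then $bp=pb'$, so $pf(b')=f(b)p$. This is zero because $p\in(b-\lambda)L$. Hence $f(b')=0$, and the induction hypothesis applies to $b'$.

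The matrix $y'=(1-\lambda y)^{-1}y$ commutes with $p$ and $q$, and
\[
1-yb=(1-\lambda y)(1-y'pq),\qquad1-yb'=(1-\lambda y)(1-y'qp).
\]
Proposition \ref{det}(ii) now gives $\Delta_c^\pm(1-yb)=\Delta_c^\pm(1-yb')=1$.
\end{proof}

\begin{definition}
Let $K$ be algebraically closed. A subalgebra $A$ of $L$ is \emph{acyclic} if $\Delta_c^+$ and $\Delta_c^-$ are trivial on $1+zM_n(S\otimes A)[[z]]$, for every primitive closed path $c$, every commutative $K$-algebra $S$ and every $n$.
\end{definition}

\begin{corollary}\label{spanned}
Let $K$ be algebraically closed. A subalgebra of $L$ spanned by algebraic elements is acyclic.
\end{corollary}
\begin{proof}
Let $A$ be such a subalgebra. Each element of the ring $M_n(S\otimes A)$ is a sum of elements $yb$, with $y\in M_n(S)$ and $b\in A$ algebraic. Apply Lemma \ref{product}, Lemma \ref{invisible} and Proposition \ref{det}(i).
\end{proof}

We come to the main step. Evaluating the weights at $n\times n$ matrices shows them to be nilpotent, at first sight with an index that depends on $n$. Generic matrices lie in a division ring, and this removes the dependence.

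\begin{proposition}\label{bounded}
Let $K$ be algebraically closed, $A$ an acyclic subalgebra of $L$ and $a_1,\dots,a_d\in A$. Let $R=K\langle Y_1,\dots,Y_d\rangle$ be the free algebra, and suppose that $h=\sum_jY_j\otimes a_j$ has a linearization of size $m$. Then the subalgebra generated by $a_1,\dots,a_d$ is contained in $L_{<m}$.
\end{proposition}
\begin{proof}
Let $H$ be the linearization, with $N$ blocks, and take the factorization \eqref{WH}. Fix $n$. Let $S$ be the polynomial ring over $K$ in $dn^2$ variables, and let $\pi_n\colon R\to M_n(S)$ send $Y_1,\dots,Y_d$ to the generic matrices. We apply $\pi_n$ to entries and to coefficients.

The matrix $\pi_n(H)\in M_{mn}(L_S)$ is cyclic, and the product of its blocks is $\pi_n(h)\in M_n(S\otimes A)$. For each primitive closed path $c$, parts (iv) and (iii) of Proposition \ref{det} and the acyclicity of $A$ give
\[
\det\big(1-t\,\pi_n(U_c)\big)=\Delta_c^+\big(1-z\pi_n(H)\big)=\Delta_c^+\big(1-z^N\pi_n(h)\big)=1.
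\]
By the Cayley--Hamilton Theorem over $S[[z]]$, the matrix $\pi_n(U_c)$ is nilpotent. Every closed path is a power of a primitive one. So the semigroup generated by $\pi_n(U_1)$ and $\pi_n(U_2)$ consists of nilpotent elements.

By Theorem \ref{known}(iii), $\pi_n(R)$ embeds in a division ring $D_n$. Our semigroup is contained in $M_m(\pi_n(R)[[z]])$, and hence in the ring of $m\times m$ matrices over the division ring $D_n((z))$. Lemma \ref{levitzki} gives
\[
\pi_n(U_\alpha)=0\qquad\text{whenever }|\alpha|=m.
\]

This holds for every $n$. We have $\bigcap_n\ker\pi_n=0$, since a nonzero element of $R$ acts nontrivially on the finite dimensional module $R/(Y_1,\dots,Y_d)^k$ for large $k$. Thus $U_\alpha=0$ whenever $|\alpha|=m$. The same argument with $\Delta_c^-$ shows that $W_\alpha=0$ whenever $|\alpha|=m$.

By Proposition \ref{sink}, for every $k\geq1$,
\[
h^k=\sum_{j_1,\dots,j_k}Y_{j_1}\cdots Y_{j_k}\otimes a_{j_1}\cdots a_{j_k}\ \in\ R\otimes L_{<m}.
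\]
The words in $Y_1,\dots,Y_d$ are linearly independent, so each product $a_{j_1}\cdots a_{j_k}$ lies in $L_{<m}$.
\end{proof}

Before passing to arbitrary graphs we record two criteria for subalgebras of $L$. In the second, $[L,L]$ is the linear span of the commutators.

\begin{corollary}\label{criteria}
Let $K$ be any field and $A$ a subalgebra of $L$.
\begin{enumerate}[\rm (i)]
\item Suppose that $A$ is generated by finitely many elements, written with a total of $p$ terms $\lambda\alpha\beta^*$, each satisfying $|\alpha|+|\beta|\leq N$, where $N\geq2$. Then $A$ is finite dimensional if and only if $A\subseteq L_{<Np}$.
\item If $K$ has characteristic zero, then $A$ is locally finite if and only if $A\subseteq[L,L]$.
\end{enumerate}
\end{corollary}
\begin{proof}
All the conditions are unchanged by extension of scalars, so we assume $K=\overline K$.

(i). A finite dimensional $A$ is acyclic by Corollary \ref{spanned}. Apply Proposition \ref{bounded} and Remark \ref{size}. The converse is clear.

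(ii). If $A\subseteq[L,L]$, the traces $\tau_c^\pm$ vanish on $M_n(S\otimes A)$. Then $A$ is acyclic by Proposition \ref{det}(v), and locally finite by Proposition \ref{bounded}.

Conversely, in the proof of Lemma \ref{invisible} we have $b-b'=[p,q]$. By the same induction, every algebraic element is congruent to a scalar modulo $[L,L]$. Finally, $1=[e_1^*,e_1]+[e_2^*,e_2]$.
\end{proof}

\begin{remark}
Over a finite field, part (i) decides whether finitely many given units of $L$ generate a finite group. One computes the spans of the products of length at most $1,2,\dots$, until two consecutive spans agree or the dimension reaches $4^{Np}$.

Part (ii) fails in characteristic two, which shows why determinants are needed. The powers $a^k=e_1e_1^ke_1^*+e_2e_1^ke_2^*$ of $a=e_1e_1e_1^*+e_2e_1e_2^*$ are congruent to $2e_1^k=0$ modulo $[L,L]$. Yet they are nonzero and have distinct degrees, so $a$ is not algebraic.
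\end{remark}

\begin{theorem}\label{main}{\rm\bf (Kurosh and Burnside theorems for Leavitt path algebras).}
Let $E$ be an arbitrary graph and $K$ any field. For a subalgebra $A$ of $L_K(E)$ the following are equivalent:
\begin{enumerate}[\rm (a)]
\item $A$ is locally finite;
\item every element of $A$ is algebraic;
\item $A$ is spanned by algebraic elements.
\end{enumerate}
Moreover:
\begin{enumerate}[\rm (i)]
\item Every finitely generated periodic subgroup or subsemigroup of $L_K(E)$ is finite.
\item Every nil subalgebra of $L_K(E)$ is locally nilpotent, and so is the Jacobson radical of every subalgebra.
\item Every subalgebra of $L_K(E)$ which is a division algebra is locally finite.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (a) implies (b) and (b) implies (c). Assume (c), and take $a_1,\dots,a_d\in A$. Choose finite sets $X_0\subseteq X_1\subseteq\cdots$ of algebraic elements of $A$ such that the span of $X_0$ contains the $a_j$, and the span of $X_{k+1}$ contains $X_kX_k$. The span $A'$ of $\bigcup_kX_k$ is a subalgebra of countable dimension. By Lemma \ref{embed} we may suppose $A'\subseteq L$.

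The subalgebra $\overline K\otimes A'$ of $L_{\overline K}$ is acyclic by Corollary \ref{spanned}. By Proposition \ref{bounded}, the products of the $a_j$ span a finite dimensional space over $\overline K$. Hence they do so over $K$, and (a) holds.

(i). Let $\Sigma$ be a finitely generated periodic subsemigroup; this covers the case of a group. Its span is a finitely generated algebra satisfying (c), so it is finite dimensional. The regular representation of the unitization of this algebra embeds $\Sigma$ in some $M_n(K)$. By Theorem \ref{known}(iv), $\Sigma$ is finite.

For the remaining parts, fix distinct irreducible polynomials $f_1,f_2,\ldots\in K[x]$ with $f_k(0)=1$. Suppose that $a\in L$ and that every $f_k(a)$ is invertible in $L$. Then $a-\lambda$ is invertible in $L_{\overline K}$ for each of the infinitely many roots $\lambda$ of the $f_k$. By Theorem \ref{single}(i), $a$ is algebraic.

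(ii). A nil subalgebra satisfies (b), and a finite dimensional nil algebra is nilpotent. This proves the first claim.

Now let $a$ belong to the Jacobson radical of a subalgebra $A$. The elements $1-f_k(a)$ are polynomials in $a$ without constant term, so they lie in the radical and have quasi-inverses in $A$. Embed in $L$ the algebra generated by $a$ and these quasi-inverses. Every $f_k(a)$ becomes invertible, so $a$ is algebraic. If $a$ were not nilpotent, the span of its positive powers would contain a nonzero idempotent, which is impossible in a Jacobson radical. So the radical is nil, and hence locally nilpotent.

(iii). Let $A$ be a division algebra, and suppose that $a\in A$ is not algebraic. The elements $f_k(a)$, formed with the identity of $A$, are nonzero and so are invertible in $A$. By Lemma \ref{embed}, the algebra generated by $a$, the identity of $A$ and these inverses embeds unitally in $L$. It follows that $a$ is algebraic, a contradiction. Thus $A$ satisfies (b), and is locally finite.
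\end{proof}

\end{document}
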